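\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\roman*),ref=(\roman*)}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\title[Large sets of Daugavet- and $\Delta$-points]
{Large sets of Daugavet- and $\Delta$-points and the isomorphic
structure of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

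\begin{document}

\begin{abstract}
We characterize the Banach spaces in which Daugavet- or $\Delta$-points
can, after renorming, form a set that is large in the sense of Baire
category. A space has an equivalent norm whose $\Delta$-points have
non-empty interior in the sphere if and only if it is not Asplund. It has
an equivalent norm whose Daugavet-points have non-empty interior if and
only if it has one whose relative Daugavet-points are non-meager, and this
happens exactly when it contains a copy of a space with the Daugavet
property. In particular, for separable spaces the relative Daugavet
property and the Daugavet property are the same up to isomorphism. We also
show that the relative Daugavet property implies the diametral diameter 2
property, but not the strong diameter 2 property.
\end{abstract}
\maketitle

\section{Introduction}

A unit vector $x$ of a Banach space $X$ is a \emph{Daugavet-point} if every
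slice of $B_X$ contains points at distance almost $2$ from $x$. It is a
\emph{$\Delta$-point} if this holds for the slices that contain $x$. Both
notions come from \cite{AHLP}, and the central problem about them is what
they say about the structure of the space. When all unit vectors are
Daugavet-points, they say a lot: $X$ then has the Daugavet property, so it
contains $\ell_1$, fails the Radon--Nikod\'ym property (RNP), and does not
embed into a space with an unconditional basis \cite{KSSW}.

A single point says very little. Every infinite dimensional space can be
renormed with a $\Delta$-point \cite{Delta}, and Daugavet-points occur in
spaces with the RNP \cite{Veeorg} and in renormings of $\ell_2$
\cite{HLPV}. Even weakly dense sets of Daugavet-points are compatible with
an unconditional basis \cite{ALMT}, or with arbitrarily small weakly open
subsets of the ball \cite{Massive}. Abrahamsen, Aliaga, Lima, Martiny,
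Perreau, Proch\'azka and Veeorg \cite{Relative} looked for obstructions to
Daugavet-points that are not already obstructions to $\Delta$-points. This
led them to the intermediate notion of a \emph{relative Daugavet-point},
and to the \emph{relative Daugavet property}, which they showed to be
strictly weaker than the Daugavet property. In this paper we measure sets
of such points by Baire category in the norm topology. On that scale each
notion turns out to have an exact isomorphic meaning.

In Section~\ref{sec:delta} we prove that $X$ is an Asplund space if and only
if the $\Delta$-points of every equivalent norm are nowhere dense in the
sphere (Theorem~\ref{thm:delta}). Every other space, for instance $\ell_1$,
has a norm with an open set of super $\Delta$-points whose convex hull is
almost the whole ball. The construction rests on Stegall's theorem on
non-separable duals \cite{Stegall}.

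Section~\ref{sec:daug} contains the main result, Theorem~\ref{thm:daug}. If
the relative Daugavet-points of $X$ are non-meager, then $X$ contains a copy
of a space with the Daugavet property, and if $X$ is separable, then $X$
itself is isomorphic to such a space. Conversely, every Banach space that
contains such a copy has an equivalent norm with a non-empty open set of
Daugavet-points. So the RNP, the absence of $\ell_1$, and an unconditional
basis each force the relative Daugavet-points to be meager under every
renorming, while none of them excludes an open set of $\Delta$-points.

The closest earlier result is Hamad's criterion for Daugavet renormings of
separable spaces \cite{Hamad}, which we use. It asks for a set of vectors
and a set of functionals whose pairing oscillates near \emph{every} pair. A
relative Daugavet-point only provides oscillation near pairs at which the
pairing is close to $\pm1$, and most of our work goes into bridging this
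gap. This is done in Subsection~\ref{sub:pair}, and the converse
construction is in Subsection~\ref{sub:open}.

In Subsection~\ref{sub:cons} we collect consequences. It was asked in
\cite[Section~3.3]{Relative} which of four diameter 2 properties follow from
the relative Daugavet property. We settle three of the four cases. The
fourth remains open, and so does the description of the spaces that can be
renormed to make \emph{all} unit vectors $\Delta$-points.

\section{Notation and preliminary results}\label{sec:prelim}

All Banach spaces are real and non-zero. We write $B_X$ and $S_X$ for the
unit ball and sphere of $X$. A \emph{slice} of $B_X$ is a set
$S(f,\alpha):=\{y\in B_X: f(y)>1-\alpha\}$ with $f\in S_{X^*}$ and
$\alpha>0$. For a finite set $F\subset X$ and $f\in X^*$ we put
$|f|_F:=\max_{x\in F}|f(x)|$. For $z\neq0$ and $O\subset X\setminus\{0\}$ let
\[
D(z):=\{f\in S_{X^*}: f(z)=\norm z\},\qquad D(O):=\bigcup_{z\in O}D(z).
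\]
The map $D$ is constant on rays and upper semicontinuous: a weak$^*$ open
set that contains $D(z)$ contains $D(z')$ for all $z'$ close to $z$.

\begin{defn}[\cite{AHLP,MPRZ,Relative}]
Say that $x\in S_X$ is \emph{diametral to} $A\subset B_X$ if
$\sup_{y\in A}\norm{x-y}=2$. The point $x$ is
\begin{enumerate}
\item a \emph{Daugavet-point} if it is diametral to every slice;
\item a \emph{ccs Daugavet-point} if it is diametral to every convex
combination of slices;
\item a \emph{$\Delta$-point} if it is diametral to every slice containing
$x$;
\item a \emph{super $\Delta$-point} if it is diametral to every relatively
weakly open subset of $B_X$ containing $x$;
\item a \emph{$\mathfrak D$-point} if it is diametral to $S(x^*,\alpha)$ for
all $x^*\in D(x)$ and $\alpha>0$;
\item a \emph{relative Daugavet-point} if there are $x^*\in D(x)$ and
$\alpha>0$ such that $x$ is diametral to every slice of $B_X$ contained in
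$S(x^*,\alpha)$. We then call $x$ an \emph{$\alpha$-Daugavet-point}.
\end{enumerate}
\end{defn}

We have (ii)$\Rightarrow$(i)$\Rightarrow$(vi) and
(iv)$\Rightarrow$(iii)$\Rightarrow$(v). The sets of Daugavet-, $\Delta$- and
super $\Delta$-points are closed, by the triangle inequality. The space $X$
has the \emph{Daugavet property}, the \emph{relative Daugavet property}, the
\emph{diametral local diameter 2 property} (DLD2P) or the \emph{diametral
diameter 2 property} (DD2P) if all of its unit vectors satisfy (i), (vi),
(iii) or (iv), respectively. The words open, dense and meager, when applied
to subsets of $S_X$, refer to the relative norm topology.

A space is \emph{Asplund} if all of its separable subspaces have separable
duals. In that case every equivalent norm is Fr\'echet differentiable on a
dense $G_\delta$ set \cite[Section~I.5]{DGZ}. We will use the following two
theorems.

\begin{thm}[{Stegall \cite[Theorem~1]{Stegall}}]\label{thm:stegall}
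Let $Y$ be separable with non-separable dual. There are a weak$^*$ compact
set $P\subset S_{Y^*}$, non-empty clopen subsets $P_s$ of $P$, and vectors
$x_s\in 2B_Y$, indexed by the finite $0$--$1$ sequences $s$, such that
$P_\emptyset=P$, each $P_s$ is the disjoint union of $P_{s^\frown0}$ and
$P_{s^\frown1}$, and
\[
\sum_s\ \sup_{f\in P}|f(x_s)-\mathbf 1_{P_s}(f)|<\tfrac12 .
\]
\end{thm}

\begin{thm}[{Hamad \cite[Theorem~1.1]{Hamad}}]\label{thm:hamad}
A separable Banach space $Y$ has an equivalent norm with the Daugavet
property if and only if there are non-empty bounded sets $A\subset Y$,
$H\subset Y^*$ and $\delta>0$ such that
$\operatorname{diam}\{h(a):a\in W,\ h\in V\}\geq\delta$ for all non-empty
relatively weakly open $W\subset A$ and non-empty relatively weak$^*$ open
$V\subset H$.
\end{thm}

We also record two standard facts.

\begin{lem}\label{lem:irreducible}
Let $\pi\colon P\to Q$ be a continuous surjection between compact Hausdorff
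spaces. There is a closed set $P_0\subset P$ with $\pi(P_0)=Q$ such that
every non-empty relatively open subset of $P_0$ contains
$P_0\cap\pi^{-1}(V)$ for some non-empty open set $V\subset Q$.
\end{lem}

\begin{proof}
By Zorn's lemma there is a minimal closed set $P_0$ that is mapped onto $Q$.
For a non-empty open $W\subset P_0$, take $V:=Q\setminus\pi(P_0\setminus W)$.
\end{proof}

All random variables in this paper take finitely many values.

\begin{lem}\label{lem:cheb}
Let $\xi_1,\dots,\xi_m$ be adapted to a filtration $(\mathcal F_j)_{j=0}^m$
and take values in an interval of length $2$. If
$\E(\xi_j\mid\mathcal F_{j-1})\le a$ for all $j$, then for every $\gamma>0$
\[
\Prob\Big(\frac1m\sum_{j=1}^m\xi_j>a+\gamma\Big)\le\frac1{m\gamma^2}.
\]
\end{lem}

\begin{proof}
The variables $\xi_j-\E(\xi_j\mid\mathcal F_{j-1})$ are orthogonal and have
variance at most $1$. Apply Chebyshev's inequality to their average.
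\end{proof}

\section{Open sets of \texorpdfstring{$\Delta$}{Delta}-points and Asplund
spaces}\label{sec:delta}

It is well known that smoothness works against $\Delta$-points, see
\cite{ALMP}. We show that this is the only thing that can prevent them from
filling an open set.

\begin{thm}\label{thm:delta}
For a Banach space $X$ the following assertions are equivalent.
\begin{enumerate}
\item $X$ is not Asplund.
\item For every $\eps\in(0,1)$ there is an equivalent norm, with unit ball
$B$, whose sphere contains an open set $U$ of super $\Delta$-points such that
$(1-\eps)B\subset\conv(U)$.
\item For some equivalent norm, the set of $\Delta$-points has non-empty
interior in the sphere.
\item For some equivalent norm, the set of $\mathfrak D$-points is non-meager
in the sphere.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(iv) follows from
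Baire's theorem.

(iv)$\Rightarrow$(i). It is enough to see that a unit vector $x$ at which the
norm has a Fr\'echet derivative $x^*$ is not a $\mathfrak D$-point. By
\v Smulyan's lemma there is $\delta\in(0,1/2)$ such that $\norm{h-x^*}<1$
whenever $h\in B_{X^*}$ and $h(x)>1-\delta$. Suppose that $y\in S(x^*,\delta)$
and $\norm{x-y}>2-\delta$. Then any $h\in D(x-y)$ satisfies $h(x)>1-\delta$
and $(x^*-h)(y)>2-2\delta>1$, a contradiction.

(i)$\Rightarrow$(ii). Denote the original norm by $|\cdot|$. Apply
Theorem~\ref{thm:stegall} to a separable subspace $Y$ with non-separable
dual. To each $f\in B_{X^*}$ with $f|_Y\in P$ assign the infinite $0$--$1$
sequence whose initial segments $s$ satisfy $f|_Y\in P_s$. This map is
weak$^*$ continuous. It is onto $\{0,1\}^\N$ by compactness and the
Hahn--Banach theorem. Lemma~\ref{lem:irreducible} gives a weak$^*$ compact
set $K\subset B_{X^*}$ such that the sets $K_s:=\{f\in K:f|_Y\in P_s\}$ are
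non-empty and every non-empty open subset of $K$ contains one of them.

Fix $0<\eta<\eps/16$ and define
\[
p(x):=\max_{f\in K}|f(x)|,\qquad \norm x:=\max\{p(x),\eta|x|\}.
\]
This is an equivalent norm. Let $B$ be its unit ball and let
\[
U:=\{x:\ \norm x=1,\ \eta|x|<1-8\eta\}=\{x:\ p(x)=1,\ \eta|x|<1-8\eta\},
\]
which is open in the new sphere.

Let $x\in U$. Replacing $x$ by $-x$ if necessary, assume that
$\max_{f\in K}f(x)=1$. Fix a finite set $\Phi\subset X^*$ and $\gamma>0$.
Choose $s$ such that $f(x)>1-\gamma$ on $K_s$, and then an infinite sequence
$(s_n)_{n\ge0}$ of pairwise incomparable extensions of $s$. After passing to
a subsequence we have, for all $n$ and $k$,
\[
\sup_{f\in K}|f(x_{s_n})-\mathbf 1_{K_{s_n}}(f)|<\gamma
\quad\text{and}\quad
|\varphi(x_{s_n}-x_{s_k})|<\gamma\quad(\varphi\in\Phi).
\]
Take $N>1/\gamma$ and put
\[
u:=x_{s_0}-\frac1N\sum_{n=1}^Nx_{s_n},\qquad y:=x-2u .
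\]
Then $|\varphi(y-x)|<2\gamma$ for $\varphi\in\Phi$. Since $|u|\le4$, we have
$\eta|y|<1$. If $f\in K_{s_0}$, then $|f(u)-1|<2\gamma$, and so
$|f(y)+1|<5\gamma$. If $f\in K\setminus K_{s_0}$, then $|f(u)|<3\gamma$,
because the sets $K_{s_n}$ are disjoint, and so $|f(y)|<1+6\gamma$. Hence
$\norm y\le1+6\gamma$ and $\norm{x-y}\geq 2p(u)>2-4\gamma$. As $\gamma\to0$,
the points $y/(1+6\gamma)\in B$ enter any weak neighborhood of $x$ determined
by $\Phi$, and their distance to $x$ tends to $2$. So $x$ is a super
$\Delta$-point.

Finally, let $e:=x_\emptyset/p(x_\emptyset)$, so that $p(e)=1$ and $|e|\le4$.
If $\norm x\le1-\eps$, there are $t_-<0<t_+$ with $p(x+t_\pm e)=1$, and
necessarily $|t_\pm|\le2$. Then $\eta|x+t_\pm e|\le1-\eps+8\eta<1-8\eta$. So
$x$ lies on a segment with both endpoints in $U$.
\end{proof}

\begin{rem}
One cannot take $\eps=0$ in (ii). In a space with the RNP, such as $\ell_1$,
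every unit ball has a slice of diameter less than $2$, and such a slice
contains no $\Delta$-point.
\end{rem}

\section{Non-meager sets of relative Daugavet-points}\label{sec:daug}

The goal of this section is the following theorem.

\begin{thm}\label{thm:daug}
For a Banach space $X$ the following assertions are equivalent.
\begin{enumerate}
\item $X$ has a subspace isomorphic to a space with the Daugavet property.
\item For some equivalent norm, the sphere contains a non-empty open set of
ccs Daugavet-points.
\item For some equivalent norm, the set of relative Daugavet-points is
non-meager in the sphere.
\end{enumerate}
If $X$ is separable, they are also equivalent to the following.
\begin{enumerate}[resume]
\item $X$ has an equivalent norm with the relative Daugavet property.
\item $X$ has an equivalent norm with the Daugavet property.
\end{enumerate}
\end{thm}

Both directions pass through a normalized form of the condition in
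Theorem~\ref{thm:hamad}.

\begin{defn}
A \emph{switching pair} in a Banach space $Y$ consists of a non-empty
symmetric convex set $C\subset B_Y$ and a non-empty set $H\subset B_{Y^*}$
with the following property. Whenever $W\subset C$ is relatively weakly open,
$V\subset H$ is relatively weak$^*$ open, and both are non-empty, there are
$c\in W$ and $h\in V$ with $h(c)>1/2$.
\end{defn}

Applying the definition to $W$ and to $-W$, we see that a switching pair
satisfies the condition of Theorem~\ref{thm:hamad} with $\delta=1$.

\subsection{Construction of a switching pair}\label{sub:pair}

Suppose that the relative Daugavet-points of $X$ are non-meager. Each of them
is a $\frac1n$-Daugavet-point for some $n$. So we may fix, for the whole
subsection, a number $\alpha\in(0,1]$ and a non-empty open cone
$G\subset X\setminus\{0\}$ such that
\begin{equation}\label{eq:standing}
\text{the $\alpha$-Daugavet-points are dense in }G\cap S_X .
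\end{equation}
Let $K$ be the set of all $f\in B_{X^*}$ such that every weak$^*$
neighborhood of $f$ contains $D(O)$ for some non-empty open set $O\subset G$.
The first lemma is a form of the familiar minimality of the duality map.

\begin{lem}\label{lem:K}
For every non-empty open $O\subset G$, the set $K$ meets the weak$^*$ closure
of $D(O)$. In particular, $\sup_{f\in K}f(x)=1$ for all $x\in G\cap S_X$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be maximal among the families of non-empty open subsets of
$O$ that contain $O$ and are closed under finite intersections. By
compactness, some $f$ lies in the weak$^*$ closure of $D(O')$ for every
$O'\in\mathcal O$. Fix $y\in X$ and $a<f(y)$. The set
\[
O_1:=\{z\in O:\ g(y)>a\text{ for all }g\in D(z)\}
\]
is open. Given $O'\in\mathcal O$, pick $z\in O'$ and $g\in D(z)$ with
$g(y)>a$, and $t>0$ with $z+ty\in O'$. Every $g'\in D(z+ty)$ satisfies
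$g'(z+ty)\ge g(z+ty)$ and $g'(z)\le g(z)$, hence $g'(y)\ge g(y)$. So $O_1$
meets every member of $\mathcal O$, and $O_1\in\mathcal O$ by maximality.
Taking finite intersections of such sets, we get $f\in K$.

For the last claim, let $O$ be the open ball with center $x$ and small radius
$r$. Then $g(x)\ge1-2r$ for all $g\in D(O)$.
\end{proof}

The next lemma is the only place where \eqref{eq:standing} is used directly.
It says that if $|f(v)|$ is close to $1$, then $v$ can be split into pieces,
most of which are almost normed by functionals close to $f$. It is essential
that the first estimate in \eqref{eq:step} carries no multiplicative
constant, because it will be iterated infinitely often.

\begin{lem}\label{lem:step}
Let $f\in K$, $v\in B_X$, $\eps>0$, and let $F\subset X$ be finite. There is
a random pair $(y,h)$ with values in $B_X\times K$ such that
$|h-f|_F\le\eps$ always, $\norm{\E y-v}\le\eps$, and
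\begin{equation}\label{eq:step}
\E\big(1-|h(y)|\big)\le 1-|f(v)|+\eps,\qquad
\E\big(1-h(y)\big)\le\frac2\alpha\big(1-|f(v)|\big)+\eps .
\end{equation}
\end{lem}

\begin{proof}
If $f(v)\ge0$, take $(y,h)=(v,f)$. Otherwise put $w:=-v$,
$d:=1-f(w)=1-|f(v)|$ and $\gamma:=\alpha\eps/5$. Choose a non-empty open set
$O\subset G$ such that $|g-f|_{F\cup\{w\}}<\gamma$ for all $g\in D(O)$. We
may assume that $O$ is a cone. By \eqref{eq:standing} it contains an
$\alpha$-Daugavet-point $z$. Let $z^*\in D(z)$ be the corresponding
functional, and take $t\in(0,1)$ with $z+tB_X\subset O$.

Call $u\in B_X$ \emph{far} if $\norm{z-u}>2-t\gamma$. For such $u$ we have
$\norm{z-tu}>1+t-t\gamma$, so every $g\in D(z-tu)$ satisfies
$g(u)<-1+\gamma$. By upper semicontinuity the same holds for $g\in D(O')$,
where $O'\subset O$ is some open neighborhood of $z-tu$. Lemma~\ref{lem:K}
now gives $h_u\in K$ with
\[
h_u(u)\le-1+\gamma\quad\text{and}\quad|h_u-f|_F\le\gamma .
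\]

A slice of $B_X$ that is contained in $S(z^*,\alpha)$ contains a far point.
Any other slice contains a point $u$ with $z^*(u)\le1-\alpha$. By the
Hahn--Banach theorem, the convex hull of the points of these two kinds is
dense in $B_X$. So there is a random vector $u$, all of whose values are of
one of these kinds, with $\norm{\E u-w}\le\gamma$. Let $A$ be the event that
$u$ is not far. Then
\[
\alpha\,\Prob(A)\le\E\big(1-z^*(u)\big)\le d+2\gamma .
\]
Put $y:=-u$, and let $h:=f$ on $A$ and $h:=h_u$ outside $A$. Outside $A$ we
have $1-|h(y)|\le1-h(y)\le\gamma$. On $A$ we have $1-|h(y)|\le1-f(u)$, and
$1-f(u)$ is a non-negative variable with mean at most $d+\gamma$. Therefore
\[
\E\big(1-|h(y)|\big)\le d+2\gamma,\qquad
\E\big(1-h(y)\big)\le\gamma+2\,\Prob(A)\le\frac2\alpha d+\frac{5\gamma}\alpha .
\qedhere
\]
\end{proof}

To keep track of the pieces, we work with measures instead of vectors. From
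now on, a \emph{measure} is a finitely supported probability measure on
$B_X$. For a measure $\mu$ and $f\in B_{X^*}$ we define the \emph{barycenter}
and the \emph{defect} by
\[
b(\mu):=\int v\,d\mu(v),\qquad d(\mu,f):=\int\big(1-|f(v)|\big)\,d\mu(v).
\]
Both are affine in $\mu$. Moreover $0\le d(\mu,f)\le1$ and
$|d(\mu,f)-d(\mu,g)|\le|f-g|_{\supp\mu}$.

Averaging turns the estimates in mean of Lemma~\ref{lem:step} into estimates
that always hold. This plays the role of Shvydkoy's passage from slices to
weakly open sets \cite{Shvydkoy}.

\begin{lem}\label{lem:average}
Let $\mu$ be a measure, $f\in K$, $\eps\in(0,1)$, and let $F\subset X$ and
$\Phi\subset B_{X^*}$ be finite. There is a random pair $(\nu,h)$, where
$\nu$ is a measure and $h\in K$, such that $\norm{\E\, b(\nu)-b(\mu)}\le\eps$
and every value of $(\nu,h)$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $|h-f|_F\le\eps$;
\item $d(\nu,h)\le d(\mu,f)+\eps$;
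\item $1-h(b(\nu))\le\frac2\alpha d(\mu,f)+\eps$;
\item $d(\nu,\varphi)\le d(\mu,\varphi)+\eps$ and
$|\varphi(b(\nu)-b(\mu))|\le\eps$ for all $\varphi\in\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma:=\alpha\eps/4$, and take $m\ge(3|\Phi|+2)/\gamma^3$. Put
$h_0:=f$ and define $(y_j,h_j)$ for $j=1,\dots,m$ as follows. Pick $v$ with
distribution $\mu$, independently of the past. Then pick $(y_j,h_j)$
according to Lemma~\ref{lem:step}, applied to $h_{j-1}$ and $v$ with
precision $\gamma/m$ and with the finite set
$F\cup\supp\mu\cup\{y_1,\dots,y_{j-1}\}$. Let
\[
\nu:=\frac1m\sum_{j=1}^m\delta_{y_j},\qquad h:=h_m .
\]
Then $|h_j-f|_{F\cup\supp\mu}\le j\gamma/m$ and $|h(y_j)-h_j(y_j)|\le\gamma$
for all $j$. Write $\E_j$ for the expectation conditioned on the first $j-1$
steps. We have $\norm{\E_jy_j-b(\mu)}\le\gamma$ and, for $\varphi\in\Phi$,
\begin{align*}
\E_j\big(1-|h_j(y_j)|\big)&\le d(\mu,f)+\gamma, &
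\E_j\big(1-h_j(y_j)\big)&\le\tfrac2\alpha\big(d(\mu,f)+\gamma\big),\\
\E_j\big(1-|\varphi(y_j)|\big)&\le d(\mu,\varphi)+\gamma, &
\E_j\big(\pm\varphi(y_j)\big)&\le\pm\varphi(b(\mu))+\gamma .
\end{align*}
The first line comes from \eqref{eq:step}, and the third inequality from
Jensen's inequality. By Lemma~\ref{lem:cheb}, with probability at least
$1-\gamma$ none of the $3|\Phi|+2$ corresponding averages over $j$ exceeds
its bound by more than $\gamma$. On this event (a)--(d) hold. Conditioning on
it moves $\E\,b(\nu)$ by at most $2\gamma$, so the conditioned pair is as
required.
\end{proof}

\begin{cor}\label{cor:superdelta}
Every $x\in G\cap S_X$ is a super $\Delta$-point.
\end{cor}

\begin{proof}
Let $\Phi\subset B_{X^*}$ be finite and $\eps\in(0,1)$. By Lemma~\ref{lem:K}
there is $f\in K$ with $f(x)\ge1-\eps$. Apply Lemma~\ref{lem:average} to
$\mu=\delta_{-x}$ and $F=\{x\}$, take any value $(\nu,h)$, and put
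$y:=-b(\nu)$. Then $|\varphi(y-x)|\le\eps$ for $\varphi\in\Phi$, and
$\norm{x-y}\ge h(x)-h(y)\ge2-3\eps-2\eps/\alpha$.
\end{proof}

Call $(M,H)$ \emph{admissible} if $M$ is a finite set of measures, $H$ is a
finite subset of $K$, and
\[
d(\mu,f)<\alpha/8\quad\text{for all }\mu\in M\text{ and }f\in H.
\]
We want to enlarge admissible pairs by the values $(\nu^i,h^i)$ of the random
pair in Lemma~\ref{lem:average}. The difficulty is that nothing is known
about $d(\nu^i,h^l)$ for $i\ne l$. We therefore replace only a fraction $1/m$
of the mass at a time, along a tree of height $m$. Two different branches
then interfere only at the level where they split. A tree is used to the same
effect, for a different quantity, in \cite[Lemma~4.1]{Hamad}.

\begin{lem}\label{lem:extend}
Let $(M,H)$ be admissible, $\mu\in M$, $f\in H$, $\eps>0$, and let
$F\subset X$ be finite. There is an admissible pair $(M',H')$ with
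$M\subset M'$ and $H\subset H'$ such that $b(\mu)$ is within $\eps$ of the
convex hull of
\[
\big\{b(\rho):\ \rho\in M',\text{ and some }h\in H'\text{ satisfies }
|h-f|_F\le\eps\text{ and }h(b(\rho))>3/4\big\}.
\]
\end{lem}

\begin{proof}
Let $d_0$ be the maximum of $d$ on $M\times H$. Choose $m\in\N$ and
$\gamma\in(0,\eps)$ with
\begin{equation}\label{eq:slack}
d_0+\frac1m+3\gamma<\frac\alpha8 ,
\end{equation}
and put $\gamma_n:=2^{-n}\gamma$. We build a finite tree of height $m$. A
node of depth $j$ carries a pair $(\rho,h)$ with $h\in K$ and
\[
\rho=\frac1m\big((m-j)\mu+\nu_1+\dots+\nu_j\big)
\]
for some measures $\nu_1,\dots,\nu_j$. The root carries $(\mu,f)$. The nodes
of depth less than $m$ are expanded one at a time, in any order. At each
moment, a measure or functional is called \emph{old} if it belongs to $M$ or
$H$, or is carried by a node that has already been created.

Suppose that the $n$th node to be expanded carries $(\rho,h)$. Apply
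Lemma~\ref{lem:average} to $\mu$ and $h$ with precision $\gamma_n$. As $\Phi$
take the set of all old functionals, and as the finite subset of $X$ take the
union of $F$ and the supports of all old measures. Let $(\nu^i,h^i)$ be the
values of the resulting random pair. The children of the node carry the pairs
$(\rho^i,h^i)$, where
\[
\rho^i:=\rho+\frac1m(\nu^i-\mu).
\]
The process stops after finitely many expansions. Let $M'$ and $H'$ consist
of all measures and functionals that are old at the end.

\emph{Admissibility.} Consider the $n$th expansion. For an old functional
$\varphi$ and an old measure $\sigma$, properties (d) and (a) give
\[
d(\rho^i,\varphi)\le d(\rho,\varphi)+\gamma_n,\qquad
d(\sigma,h^i)\le d(\sigma,h)+\gamma_n .
\]
For two children we have
$d(\rho^i,h^l)=d(\rho,h^l)+\frac1m\big(d(\nu^i,h^l)-d(\mu,h^l)\big)$. The
last bracket is always at most $1$. If $l=i$, it is at most $2\gamma_n$ by
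(a) and (b). Thus
\[
d(\rho^i,h^l)\le d(\rho,h)+\gamma_n+\frac1m,\qquad
d(\rho^i,h^i)\le d(\rho,h)+3\gamma_n .
\]
Put $r_n:=3(\gamma_1+\dots+\gamma_n)$. By induction, after $n$ expansions the
pair carried by any node has defect at most $d_0+r_n$, and any old measure
has defect at most $d_0+\frac1m+r_n$ with respect to any old functional. So
$(M',H')$ is admissible by \eqref{eq:slack}.

\emph{The leaves.} Let a leaf carry $(\rho,h)$, with
$\rho=\frac1m\sum_{j=1}^m\nu_j$, and let $f=h_0,h_1,\dots,h_m=h$ be the
functionals along its branch. By (a) we have
$|h_j-f|_{F\cup\supp\mu}\le\gamma$ and $|h-h_j|_{\supp\nu_j}\le\gamma$ for
all $j$. Using (c) and \eqref{eq:slack} we get
\[
1-h(b(\nu_j))\le\frac2\alpha d(\mu,h_{j-1})+2\gamma
\le\frac2\alpha(d_0+2\gamma)<\frac14 .
\]
Hence $h(b(\rho))>3/4$. Finally, at the $n$th expansion the barycenter of the
expanded node is within $\gamma_n$ of a convex combination of the barycenters
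of its children. So $b(\mu)$ is within $\gamma$ of a convex combination of
the barycenters of the leaves.
\end{proof}

\begin{prop}\label{prop:pair}
If the relative Daugavet-points of $X$ are non-meager, then every separable
subspace of $X$ is contained in a separable closed subspace $Y$ that has a
switching pair.
\end{prop}

\begin{proof}
Let $Q_0$ be a countable dense subset of the given subspace. By
Lemma~\ref{lem:K} there is an admissible pair $(\{\delta_z\},\{f_0\})$.
Reflecting a measure through the origin does not change its defects. So we
can apply Lemma~\ref{lem:extend} countably many times, adding the reflections
after each step. By the usual bookkeeping we obtain a countable set $M$ of
measures, closed under reflection, and a countable set $H\subset K$ with the
following property. Let $Q$ be the union of $Q_0$ and the supports of the
measures in $M$. Then for all $\mu\in M$, $f\in H$, $\eps>0$ and finite
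$F\subset Q$, the approximation in Lemma~\ref{lem:extend} holds with
$(M',H')$ replaced by $(M,H)$.

Let $Y$ be the closed linear span of $Q$, and let
$C:=\conv\{b(\mu):\mu\in M\}$. Since $H$ is bounded, we may allow any finite
$F\subset Y$. By convexity, for all $c\in C$, $f\in H$, $\eps>0$ and finite
$F\subset Y$, there is a random pair $(y,h)$ with values in $C\times H$ such
that
\begin{equation}\label{eq:hull}
\norm{\E y-c}\le\eps,\quad\text{and always}\quad
|h-f|_F\le\eps\ \text{ and }\ h(y)>3/4 .
\end{equation}

Now fix $c\in C$, $f\in H$, $\gamma\in(0,1/4)$, and finite sets $F\subset Y$
and $\Phi\subset B_{Y^*}$. Take $m>2|\Phi|/\gamma^2$ and put $h_0:=f$. Pick
$(y_j,h_j)$ for $j=1,\dots,m$ according to \eqref{eq:hull}, applied to $c$
and $h_{j-1}$ with precision $\gamma/m$ and with the set
$F\cup\{y_1,\dots,y_{j-1}\}$. The point $c':=\frac1m\sum_jy_j$ belongs to
$C$, and we always have $|h_m-f|_F\le\gamma$ and $h_m(c')>3/4-\gamma>1/2$. By
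Lemma~\ref{lem:cheb}, with positive probability we also have
$|\varphi(c'-c)|\le2\gamma$ for all $\varphi\in\Phi$. So $C$ and
$\{h|_Y:h\in H\}$ form a switching pair in $Y$.
\end{proof}

\subsection{A norm with an open set of Daugavet-points}\label{sub:open}

We now go in the opposite direction, without assuming that $X$ is separable.
The first step is to thin out the functionals of a switching pair, so that
its vectors can be modified on a small set of functionals while remaining
almost unchanged on the others.

\begin{lem}\label{lem:local}
Let $(C,H)$ be a switching pair in a separable space $Y$. There is a
non-empty weak$^*$ compact set $L\subset B_{Y^*}$ such that, for every
$c\in C$, every non-empty relatively open $V\subset L$ and every $\eps>0$,
the point $c$ is within $\eps$ of the convex hull of
\[
\Big\{c'\in C:\ \sup_{f\in V}f(c')>\tfrac12,\ \text{ and }\
|f(c'-c)|\le\eps\text{ for all }f\in L\setminus V\Big\}.
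\]
\end{lem}

\begin{proof}
It is enough to treat $c$ in a countable dense subset $C_0$ of $C$. Let
$(y_n)$ be dense in $Y$. We construct increasing sequences of finite sets
$L_n\subset H$ and $F_n\subset Y$, starting with any singleton $L_1$ and with
$F_1:=\{y_1\}$. At stage $n$ we treat one pair $(c,k)\in C_0\times L_n$, in
such a way that every pair in $C_0\times\bigcup_nL_n$ is treated infinitely
often.

Consider the points $c'\in C$ such that $|g(c'-c)|\le2^{-n}$ for all
$g\in L_n$, and such that some $k'\in H$ satisfies $|k'-k|_{F_n}\le2^{-n}$
and $k'(c')>1/2$. By the definition of a switching pair, $c$ is in the weak
closure of this set. By Mazur's theorem it contains points $c_1,\dots,c_r$
that have a convex combination within $2^{-n}$ of $c$. Let $k_1,\dots,k_r$ be
corresponding functionals, and put
\[
L_{n+1}:=L_n\cup\{k_1,\dots,k_r\},\qquad
F_{n+1}:=F_n\cup\{y_{n+1},c_1-c,\dots,c_r-c\}.
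\]

Let $L$ be the weak$^*$ closure of $\bigcup_nL_n$. For every $f\in L$ and
every $n$ there is $g\in L_{n+1}$ with $|f-g|_{F_{n+1}}\le2^{-n}$. Indeed,
for $f\in\bigcup_lL_l$ this follows by summing the errors of the later
stages, and it passes to the closure because $L_{n+1}$ is finite.

Given $c\in C_0$, $V$ and $\eps$, pick $k\in V\cap\bigcup_nL_n$. Take a stage
$n$ at which $(c,k)$ is treated, so large that $2^{1-n}\le\eps$ and that $V$
contains every $f\in L$ with $|f-k|_{F_n}\le2^{1-n}$. Then $k_i\in V$ for all
$i$. If $f\in L\setminus V$, the functional $g$ above cannot be one of the
$k_i$. So $g\in L_n$, and $|f(c_i-c)|\le2^{1-n}\le\eps$ for all $i$. Thus the
points $c_i$ belong to the set in the statement.
\end{proof}

\begin{prop}\label{prop:open}
Suppose that a separable subspace $Y$ of $X$ has a switching pair for some
equivalent norm on $Y$. Then $X$ has an equivalent norm whose sphere contains
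a non-empty open set of ccs Daugavet-points.
\end{prop}

\begin{proof}
An equivalent norm on $Y$ extends to one on $X$ \cite[Lemma~II.8.1]{DGZ}, so
we may assume that $(C,H)$ is a switching pair for the inherited norm. Take
$L$ from Lemma~\ref{lem:local}. Apply Lemma~\ref{lem:irreducible} to the
restriction map from $\{f\in B_{X^*}:f|_Y\in L\}$ onto $L$, and call the
resulting weak$^*$ compact set $\tilde L$. Define
\[
p(x):=\max_{f\in\tilde L}|f(x)|,\qquad A:=B_X+10C,\qquad
B_0:=\{w\in A:p(w)<1\}.
\]
The closure $B$ of $B_0$ is the unit ball of an equivalent norm $N$ on $X$,
and $N\ge p$. For $x\in\inter A$ we have $N(x)=1$ if and only if $p(x)=1$.
Hence
\[
U:=\{x\in\inter A:\ p(x)=1\}
\]
is open in the sphere of $N$. By Lemma~\ref{lem:local} some $c\in C$ has
$p(c)>1/2$, and then $c/p(c)\in10C\subset\inter A$. So $U\neq\emptyset$.

\smallskip\noindent\underline{Claim.} For every slice $S$ of $B$ and every
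non-empty relatively open $V\subset\tilde L$,
\[
m:=\sup\{f(w):\ f\in V,\ w\in S\cap B_0\}=1 .
\]

Clearly $-1<m\le1$. Suppose that $m<1$. Then we can choose $w\in S\cap B_0$
and $f_0\in V$ such that $v:=f_0(w)$ and $\delta:=1-|v|$ satisfy
$v+\delta/20>m$. Write $w=z+10c$ with $z\in B_X$ and $c\in C$. Since
$p(w)<1$, we have $p(c)\le1/5$. By the choice of $\tilde L$, there is a
non-empty open set $V_1\subset L$ such that every $f\in\tilde L$ with
$f|_Y\in V_1$ belongs to $V$ and satisfies $|f(w)-v|<\delta/20$.

Let $g$ be a functional defining $S$, and let $\eps>0$. By
Lemma~\ref{lem:local}, the set described there for $c$, $V_1$ and $\eps$
contains a point $c'$ with $g(c')\ge g(c)-\eps\norm g$. Put
\[
w':=w+\frac\delta3(c'-c)
=z+10\Big(\big(1-\tfrac\delta{30}\big)c+\tfrac\delta{30}c'\Big)\in A .
\]
Let $f\in\tilde L$. If $f|_Y\in V_1$, then
$|f(w')|\le|v|+\delta/20+2\delta/3<1$. Otherwise $|f(w')|\le p(w)+\eps$. So
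if $\eps$ is small enough, then $p(w')<1$ and $w'\in S\cap B_0$. Some
$f\in\tilde L$ with $f|_Y\in V_1$ satisfies $f(c')>1/2$. This $f$ belongs to
$V$, and
\[
f(w')>v-\frac\delta{20}+\frac\delta3\Big(\frac12-\frac15\Big)
=v+\frac\delta{20}>m .
\]
This contradiction proves the claim.

\smallskip
Now let $x\in U$. Replacing $x$ by $-x$ if necessary, assume that
$\min_{f\in\tilde L}f(x)=-1$. Let $S_1,\dots,S_n$ be slices of $B$ and let
$\eps>0$. Starting from $V_0:=\{f\in\tilde L:f(x)<-1+\eps\}$, the claim gives
successively points $w_i\in S_i$ such that the open sets
$V_i:=\{f\in V_{i-1}:f(w_i)>1-\eps\}$ are non-empty. Any $f\in V_n$ shows
that $N(\sum_i\lambda_iw_i-x)>2-2\eps$ for all convex coefficients
$\lambda_i$. So $x$ is a ccs Daugavet-point for $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:daug}]
(i)$\Rightarrow$(ii). Let $Z$ be a subspace of $X$, equipped with an
equivalent norm with the Daugavet property. All of its unit vectors are
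relative Daugavet-points. By Proposition~\ref{prop:pair}, a separable
subspace of $Z$ has a switching pair, and Proposition~\ref{prop:open}
applies.

(ii)$\Rightarrow$(iii) follows from Baire's theorem.

(iii)$\Rightarrow$(i). By Proposition~\ref{prop:pair} and
Theorem~\ref{thm:hamad}, every separable subspace of $X$ is contained in a
subspace that has an equivalent norm with the Daugavet property. If $X$ is
separable, this also gives (iii)$\Rightarrow$(v). Finally,
(v)$\Rightarrow$(iv)$\Rightarrow$(iii) is clear.
\end{proof}

\begin{rem}
Without separability, (i)--(iii) do not imply (v). Indeed, every Banach space
embeds into one that has no equivalent norm with the Daugavet property
\cite[Theorem~10.2]{Hamad2}.
\end{rem}

\subsection{Consequences and the relative Daugavet property}\label{sub:cons}

Combining Theorem~\ref{thm:daug} with the properties of Daugavet spaces from
\cite{KSSW} recalled in the introduction, we get the following.

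\begin{cor}\label{cor:meager}
Suppose that $X$ has the RNP, or does not contain $\ell_1$, or embeds into a
space with an unconditional basis. Then for every equivalent norm on $X$ the
relative Daugavet-points are meager and the Daugavet-points are nowhere
dense. In particular, $X$ fails the relative Daugavet property.
\end{cor}

The corollary applies to $\ell_1$, which has the RNP and an unconditional
basis, and to the James tree space, which does not contain $\ell_1$. Neither
space is Asplund, so by Theorem~\ref{thm:delta} both can be renormed with an
open set of super $\Delta$-points. These obstructions therefore separate
Daugavet-points from $\Delta$-points. For Lipschitz-free spaces the answer
can be read off from the metric.

\begin{cor}
Let $M$ be an infinite complete metric space. The Lipschitz-free space
$\mathcal F(M)$ has an equivalent norm with a non-empty open set of
$\Delta$-points. It has one with a non-empty open set of Daugavet-points if
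and only if $M$ is not purely $1$-unrectifiable.
\end{cor}

\begin{proof}
The space $\mathcal F(M)$ contains $\ell_1$ \cite{CDW}, so it is not Asplund.
By \cite[Theorem~C]{AGPP}, it has the RNP if $M$ is purely $1$-unrectifiable,
and it contains $L_1[0,1]$ otherwise. Apply Theorems~\ref{thm:delta}
and~\ref{thm:daug}.
\end{proof}

We turn to the question from \cite[Section~3.3]{Relative}. A space has the
\emph{diameter 2 property} (D2P) if all non-empty relatively weakly open
subsets of its ball have diameter $2$. It has the \emph{strong diameter 2
property} (SD2P) if the same is true of all convex combinations of slices.

\begin{cor}
The relative Daugavet property implies the DD2P, and hence the D2P. It does
not imply the SD2P.
\end{cor}

\begin{proof}
Let $X$ have the relative Daugavet property. By Baire's theorem, every
non-empty open subset of $S_X$ contains a set $G\cap S_X$ as in
\eqref{eq:standing}, for some $\alpha$. By Corollary~\ref{cor:superdelta} the
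super $\Delta$-points are dense in $S_X$. Since they form a closed set, $X$
has the DD2P.

For the second claim, let $N(a,b):=\max\{|a|+|b|/2,\ |a|/2+|b|\}$. This is a
polyhedral absolute normalized norm on $\mathbb R^2$, so
$Z:=L_1[0,1]\oplus_NL_1[0,1]$ has the relative Daugavet property by the
stability result for such sums in \cite[Section~3.3]{Relative}. Take a
norm-one functional $f$ on $L_1[0,1]$ and $0<\delta<1/6$. If
$(x,y)\in S((f,0),\delta)$, then $\norm y<2\delta$, and symmetrically for
$S((0,f),\delta)$. So every element of the average of these two slices has
norm at most $N(\frac12+\delta,\frac12+\delta)=\frac34(1+2\delta)<1$.
\end{proof}

The fourth property in that question is the \emph{restricted diametral strong
diameter 2 property} of \cite{MPRZ}. It requires every unit vector to be
diametral to every convex combination of slices that contains it. Our
arguments do not reach it, because they need a uniform $\alpha$ near the given
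point, and Baire's theorem provides one only on a dense open set.

\begin{quest}
Does the relative Daugavet property imply the restricted diametral strong
diameter 2 property?
\end{quest}

For separable spaces, Theorem~\ref{thm:daug} shows that an open set of
Daugavet-points can be turned into the whole sphere by renorming. The example
of $\ell_1$ shows that this fails for $\Delta$-points.

\begin{quest}
Which separable Banach spaces have an equivalent norm with the DLD2P?
\end{quest}

\end{document}
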